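\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\newcommand{\pn}{\mathsf{pn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\hgt}{\mathrm{ht}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\begin{document}

\title{Low Ply Drawings of General and Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a straight-line drawing of a graph, surround each vertex by a disk whose radius is half the length of its longest edge. The \emph{ply-number} of the drawing is the largest number of these disks that share a point. General constructions with small ply-number have so far been known mainly for trees.

We first consider arbitrary graphs. We show that one eigenvalue-like parameter determines, up to polylogarithmic factors, the smallest ply-number achievable in polynomial area, and also the unrestricted ply-number when the degree is bounded. The proof gives a polylogarithmic approximation algorithm, and it shows that minor-free graphs of maximum degree $\Delta$ have polynomial-area drawings with ply-number $\Delta\log^{O(1)}n$. We then prove that every planar graph of bounded degree has a drawing with ply-number $O(\log n)$ in polynomial area.
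\end{abstract}

\section{Introduction}

Given a straight-line drawing $\Gamma$ of a graph $G$, attach to each vertex $v$ the open disk $D_v$ centered at $v$ whose radius $r_v$ is half the length of a longest edge at $v$. These disks are the \emph{ply-disks} of $\Gamma$. The \emph{ply-number} $\pn(\Gamma)$ is the largest number of them containing a common point, and $\pn(G)$ is the minimum of $\pn(\Gamma)$ over all drawings of $G$. Edges are allowed to cross.

Di Giacomo et al.~\cite{ply-original} proposed this quality measure, following the observation of Eppstein and Goodrich~\cite{eg} that road networks have small ply. It is closely tied to representations of graphs by disks. Systems of disks with small ply have small separators~\cite{mttv}, and their Laplacians have a small second eigenvalue~\cite{st}. Every planar graph is the contact graph of a circle packing~\cite{koebe}. However, the radii of a packing may have to vary exponentially, even for bounded degree~\cite{balanced}, and a packing may give a drawing with linear ply-number.

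Most of what is known about the ply-number concerns trees. Binary trees, stars, and caterpillars have ply-number at most $2$, and recognizing the graphs with ply-number $1$ is NP-hard~\cite{ply-original}. Angelini et al.~\cite{trees} proved that $10$-ary trees have unbounded ply-number, and that trees of maximum degree $6$ can be drawn with ply-number $O(\log n)$ in polynomial area. They asked which other classes of graphs have such drawings. Goodrich and Johnson~\cite{gj} extended the logarithmic bound to all trees, with polynomial area when the degree is bounded. They also found $2$-trees, of large degree, with ply-number $\Omega(\sqrt{n/\log n})$, and asked about intermediate classes such as outerplanar graphs. For general graphs there are heuristics and experiments~\cite{experiments,tool}, but to our knowledge no approximation guarantee. Two basic questions thus remain:

\begin{enumerate}[(i)]
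\item \emph{Which graphs have drawings with small ply-number, and can such drawings be computed efficiently?}
\item \emph{Does the logarithmic bound in polynomial area extend from trees to all planar graphs of bounded degree?}
\end{enumerate}

In Section~\ref{se:general} we answer the first question up to polylogarithmic factors, both for bounded-degree graphs and for polynomial-area drawings of arbitrary graphs. We define a parameter $\sigma(G)$, which for bounded degree is a hereditary version of $n$ times the second Laplacian eigenvalue. Every drawing of $G$ has ply-number $\Omega(\sigma(G)/\Delta)$, where $\Delta$ is the maximum degree, and every polynomial-area drawing has ply-number $\Omega(\sigma(G)/\log n)$ (Theorem~\ref{th:lower}). Conversely, a drawing with ply-number $O(\sigma(G)\log^{12}n)$ and area $O(n^7)$ can be computed in randomized polynomial time (Theorem~\ref{th:upper}). So the eigenvalue bound of Spielman and Teng~\cite{st} has an approximate converse. It follows that, for a graph excluding a fixed minor, the best ply-number in polynomial area equals $\Delta$ up to polylogarithmic factors (Theorem~\ref{th:minor}).

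In Section~\ref{se:planar} we answer the second question positively (Theorem~\ref{th:planar}), by folding a circle packing along randomly chosen circles. In particular, this settles the question of Goodrich and Johnson on outerplanar graphs when the degree is bounded. Section~\ref{se:preliminaries} fixes the notation, and Section~\ref{se:conclusions} lists open problems.

\section{Preliminaries}\label{se:preliminaries}

Throughout, $G=(V,E)$ is a connected graph with $n\ge2$ vertices and maximum degree $\Delta$; components can be drawn separately. Logarithms are binary. A drawing places the vertices at distinct points. We write $\varrho(\Gamma)$ for the ratio between the longest and the shortest edge of $\Gamma$. A drawing has \emph{polynomial area} if it fits in a square of side $n^{O(1)}$ when all edges have length at least $1$; in this case $\varrho(\Gamma)=n^{O(1)}$. Both of our constructions end with the following step.

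\begin{lemma}\label{le:round}
Suppose that each vertex $v$ has a point $x_v\in\R^2$ and a radius $t_v\ge1$ such that $|x_u-x_v|\le t_v$ for all neighbors $u$ of $v$. If no point lies in more than $p$ of the open disks with center $x_v$ and radius $t_v$, then $G$ has a drawing on the integer grid with ply-number at most $p$, no three collinear vertices, and area $O(n^6\max_vt_v^2)$.
\end{lemma}

\begin{proof}
The grid of mesh $1/(8n^2)$ has an $n^2\times n^2$ block within distance $1/4$ of $x_v$. Place the vertices one by one in their blocks, avoiding the earlier vertices and the fewer than $n^2/2$ lines that they span. Then $r_v\le t_v/2+1/4$, so $D_v$ lies in the given disk of $v$. The drawing has diameter $O(n\max_vt_v)$, and it remains to scale it by $8n^2$.
\end{proof}

For a map $f$ from $V$ to a Euclidean space of any dimension, let
$$\nabla f(v)=\max_{u:\,uv\in E}\|f(u)-f(v)\|\qquad\text{and}\qquad\En(f)=\sum_{v\in V}\nabla f(v)^2 .$$
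This \emph{energy} appears in the work of Bobkov, Houdr\'e, and Tetali~\cite{bht}. The concatenation $f\oplus g$ of two maps satisfies $\nabla(f\oplus g)^2\le(\nabla f)^2+(\nabla g)^2$.

We say that $f$ \emph{spreads} a set $S\subseteq V$ with $|S|\ge2$ if the average of $\|f(u)-f(v)\|^2$ over the pairs of distinct vertices of $S$ is at least $1$. Define
$$\sigma(S)=\min\{\En(f): f\text{ spreads }S\}\qquad\text{and}\qquad\sigma(G)=\max_{S}\sigma(S).$$
Each $\sigma(S)$ is the value of a semidefinite program. When $\Delta$ is bounded, $\En(f)$ is within a constant factor of $\sum_{uv\in E}\|f(u)-f(v)\|^2$. Hence $\sigma(V)$ is then of order $n$ times the second Laplacian eigenvalue, and $\sigma(S)$ is of order $|S|$ times the first nonzero Steklov eigenvalue with boundary $S$.

A regular simplex with unit edges shows $\sigma(G)\le n$. If $S$ consists of a vertex $v$ of degree $\Delta$ and its neighbors, the average above is at most $\frac2\Delta\sum_{u\in S}\|f(u)-f(v)\|^2\le\frac2\Delta\En(f)$. Thus $\sigma(G)\ge\Delta/2$.

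\section{Polylog-Ply Drawings of General Graphs}\label{se:general}

In this section we relate the ply-number to $\sigma(G)$. Subsection~\ref{sse:lower} contains the lower bound, Subsection~\ref{sse:upper} the algorithm, and Subsection~\ref{sse:minor} the application to minor-free graphs.

\subsection{Lower Bound}\label{sse:lower}

As in~\cite{mttv,st}, we project the drawing onto a sphere.

\begin{theorem}\label{th:lower}
Every drawing $\Gamma$ of $G$ satisfies
$$\sigma(G)=O\big(\pn(\Gamma)\cdot\min\{\Delta,\,1+\log\varrho(\Gamma)\}\big).$$
\end{theorem}

\begin{proof}
Let $p=\pn(\Gamma)$ and fix $S\subseteq V$ with $|S|\ge2$. Translate and scale $\Gamma$ so that the unit disk is a smallest closed disk containing more than half of $S$. Write $\langle x\rangle=\sqrt{1+|x|^2}$. The stereographic projection $\psi$ onto the unit sphere satisfies
$$\|\psi(u)-\psi(v)\|=\frac{2|u-v|}{\langle u\rangle\langle v\rangle}.$$
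Let $u\in S$ lie in the unit disk. By minimality, at least half of the vertices $v\in S$ have $t=|u-v|>1/2$. For them $\langle v\rangle^2\le1+(1+t)^2\le13t^2$, so $\|\psi(u)-\psi(v)\|\ge1/3$. Therefore $6\psi$ spreads $S$, and it suffices to bound $\En(\psi)$.

Let $a_v=\min\{r_v,\langle v\rangle\}/\langle v\rangle^2$. Within distance $\langle v\rangle$ of $v$ we have $\langle x\rangle\le2\langle v\rangle$, and hence $\int_{D_v}\langle x\rangle^{-4}dx\ge\pi a_v^2/16$. The integral over the whole plane is $\pi$, so $\sum_va_v^2\le16p$.

An edge $uv$ with $\langle u\rangle\le\langle v\rangle$ has length at most $2\min\{r_u,\langle v\rangle\}$, which gives $\|\psi(u)-\psi(v)\|\le4a_u$. Summing over the edges yields $\En(\psi)=O(\Delta p)$.

For the other bound, suppose first that $r_v\le\langle v\rangle/4$. Then every neighbor $u$ of $v$ has $\langle u\rangle\ge\langle v\rangle/2$, so $\nabla\psi(v)\le8a_v$. These vertices contribute $O(p)$ in total. Each remaining vertex contributes at most $4$. Those with $r_v\in[t,2t)$ have their ply-disks within distance $10t$ of the origin, so there are at most $100p$ of them. Finally, $1+\log\varrho(\Gamma)$ such intervals cover all the radii.
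\end{proof}

\subsection{The Algorithm}\label{sse:upper}

The rest of this subsection proves the following converse.

\begin{theorem}\label{th:upper}
There is a randomized polynomial-time algorithm that, with probability at least $1-1/n$, draws $G$ on a grid of area $O(n^7)$ with ply-number $O(\sigma(G)\log^{12}n)$.
\end{theorem}

We first deform the metric of $G$ so that its balls grow at most quadratically, and then map it to the plane. Deformations with quadratic growth were constructed for minor-free graphs by Kelner et al.~\cite{klpt} and Lee~\cite{lee}. Here they have to come from $\sigma(G)$ alone, and they also have to control the vertices whose edges become long. Fix a number $s$ with $2\sigma(G)\le s=O(n)$; we explain at the end how it is chosen.

\begin{lemma}\label{le:repel}
For each $S\subseteq V$ one can compute a map $f$ with $\En(f)=O(s|S|\log n)$ such that, for all $v\in S$ and $r\ge1/4$, at most $1+12r^2$ vertices $u\in S$ satisfy $\|f(u)-f(v)\|\le r$.
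\end{lemma}

\begin{proof}
If $|S|\le1$, take $f$ constant. Otherwise, let $R(f)$ be the sum of $\|f(u)-f(v)\|^{-2}$ over the unordered pairs of $S$. We decrease $\Psi(f)=\En(f)+sR(f)$ by local search, starting from the unit simplex, for which $\Psi\le n+sn^2$.

Suppose that the condition fails for some $v$ and $r$. Let $X$ be the set of the $k>1+12r^2$ offending vertices, so that $\binom k2\ge72r^4$. Compute a map $g$ with $\En(g)\le s$ whose average squared distance on $X$ is exactly $1$. Replace $f$ by $f\oplus(2r/k)g$. This increases $\En$ by at most $4sr^2/k^2$.

Each pair of $X$ had squared distance $D\le4r^2$, and this grows by some $\delta\le4r^2$. Its term in $R$ therefore drops by $\delta/(D(D+\delta))\ge\delta/(32r^4)$. The increments $\delta$ sum to $\binom k24r^2/k^2$, so $R$ drops by at least $8r^2/k^2$. Hence $\Psi$ drops by at least $4sr^2/k^2\ge s/(4n^2)$.

If $\En(f)\ge2s(R(f)+1)$, replace $f$ by $f/\sqrt2$. This decreases $\Psi$ by at least $s$.

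After $O(n^4)$ steps neither rule applies. Then, for each $v\in S$, the $i$-th nearest other vertex of $S$ is at squared distance at least $i/12$. Thus $R(f)=O(|S|\log n)$, and $\En(f)<2s(R(f)+1)$ gives the bound.
\end{proof}

A vertex with a long edge needs a large ply-disk, so such vertices must be kept further apart. Separating them creates new long edges. The next lemma shows that this process converges.

\begin{lemma}\label{le:classes}
One can compute an injective map $f$ and a partition $V_0,\dots,V_J$ of $V$, with $4^J\le n$, such that for each $j$:
\begin{enumerate}[(a)]
\item $\nabla f(v)=O(2^j\sqrt s\log n)$ for all $v\in V_j$;
\item for $r\ge2^j$, every subset of $V_j$ whose image has diameter at most $r$ has $O((r/2^j)^2\log n)$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_S$ be the map of Lemma~\ref{le:repel}, and let $A=O(s\log n)$ be such that $\En(f_S)\le A|S|$. Start with the weights $\omega_0\equiv1$. Given $\omega_t$, define
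$$S_{t,j}=\{v:4^j\le\omega_t(v)<4^{j+1}\},\qquad f_t=\bigoplus_{j\ge0}2^jf_{S_{t,j}},\qquad\omega_{t+1}=\frac{(\nabla f_t)^2}{2A}.$$
Since $\En(f_t)\le A\sum_v\omega_t(v)$, the total weight is at least halved in each round. So $\omega_T<1$ everywhere for $T=\lfloor\log n\rfloor+1$.

Let $f=f_0\oplus\dots\oplus f_{T-1}$, which is injective because $S_{0,0}=V$. Put $v$ in $V_j$ if $4^j\le\max_{t\le T}\omega_t(v)<4^{j+1}$. For $v\in V_j$ we have $\nabla f(v)^2\le2A\sum_{t=1}^T\omega_t(v)\le8AT4^j$, which is (a). Moreover $V_j\subseteq\bigcup_{t<T}S_{t,j}$, and a set as in (b) has at most $1+12(r/2^j)^2$ vertices in each $S_{t,j}$.
\end{proof}

The map to the plane adapts the volume-respecting embeddings of Feige~\cite{feige} and Rao~\cite{rao}, which Vempala~\cite{vempala} applied to two-dimensional layouts. We use the sparse covers of Awerbuch and Peleg~\cite{ap}. Given an $n$-point metric and $r>0$, one can compute a family of \emph{clusters} such that each ball of radius $r$ lies in a cluster, each point lies in $O(\log n)$ clusters, and each cluster has diameter at most $\gamma r$, where $1\le\gamma=O(\log n)$.

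\begin{proof}[of Theorem~\ref{th:upper}]
Take $f$ from Lemma~\ref{le:classes} and let $d(u,v)=\|f(u)-f(v)\|$. By (a), the diameter of $d$ is at most $2^I$ for some $I=O(\log n)$. For $i=0,\dots,I$, take a sparse cover with $r=2^i$. For each of its clusters $C$, let $b_{i,C}(v)=\min\{2^i,d(v,V\setminus C)\}$. Choose independent uniform points $\xi_{i,C}$ in the unit disk, and set
$$F(v)=\sum_{i,C}b_{i,C}(v)\,\xi_{i,C}.$$
Each $b_{i,C}$ is $1$-Lipschitz, and only $O(\log^2n)$ of them are nonzero at any vertex. By (a), there is $L=O(\sqrt s\log^3n)$, with $L\ge1$, such that $|F(u)-F(v)|\le2^jL$ whenever $v\in V_j$ and $uv\in E$. Give each $v\in V_j$ the disk of radius $2^jL$ around $F(v)$.

Fix $j$ and let $k=\lceil\log n\rceil$. Call a sequence $(v_0,\dots,v_k)$ of distinct vertices of $V_j$ \emph{crowded} if $|F(v_l)-F(v_0)|\le2^{j+1}L$ for all $l$. Let $\delta_l=d(v_l,\{v_0,\dots,v_{l-1}\})$ and $\delta=2^{j+2}\gamma L$. We claim that a given sequence is crowded with probability at most
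\begin{equation}\label{eq:crowded}
\prod_{l=1}^k\min\{1,(\delta/\delta_l)^2\}.
\end{equation}
Indeed, suppose $\delta_l>\delta$. Take the largest $i$ with $\gamma2^i<\delta_l$, and a cluster $C$ of the $i$-th cover containing the ball of radius $2^i$ around $v_l$. Then $b_{i,C}$ equals $2^i$ at $v_l$ and vanishes at $v_0,\dots,v_{l-1}$. Condition on all random points except $\xi_{i,C}$. This fixes $F(v_0),\dots,F(v_{l-1})$, while $F(v_l)$ is uniform in a disk of radius $2^i\ge\delta_l/(2\gamma)$. So the condition on $v_l$ holds with conditional probability at most $(\delta/\delta_l)^2$, and the claim follows by induction on $l$.

Grouping the distances into $O(\log n)$ dyadic ranges and using (b), we get for each $u\in V_j$
$$\sum_{v\in V_j\setminus\{u\}}\min\Big\{1,\frac{\delta^2}{d(u,v)^2}\Big\}\le Q,\qquad\text{where } Q=O(\gamma^2L^2\log^2n)=O(s\log^{10}n).$$
Now sum~\eqref{eq:crowded} over $v_k$, then over $v_{k-1}$, and so on. The sum over $v_l$ gives a factor of at most $lQ$, so the expected number of crowded sequences is at most $n\,k!\,Q^k$. By Markov's inequality, with probability at least $1-1/n$ no class has more than $n^3k!\,Q^k\le(8kQ)^k$ of them.

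If $N>k$ disks of $V_j$ share a point, there are at least $(N-k)^k$ crowded sequences, so $N\le k+8kQ$. Summing over the classes, each point lies in $O(s\log^{12}n)$ disks. After division by $L$ the radii lie in $[1,\sqrt n]$, and Lemma~\ref{le:round} gives the drawing.

The assumption $s\ge2\sigma(G)$ was used only to find $g$ in Lemma~\ref{le:repel}. We compute $g$ by solving the semidefinite program for $\sigma(X)$ within a factor of $2$. We start with $s=1$, and double $s$ and restart whenever $\En(g)>s$. The final value of $s$ is at most $4\sigma(G)$.
\end{proof}

Together, Theorems~\ref{th:lower} and~\ref{th:upper} give the following.

\begin{corollary}\label{co:char}
A class of graphs has polynomial-area drawings with ply-number $\log^{O(1)}n$ if and only if its graphs satisfy $\sigma(G)=\log^{O(1)}n$. For classes of bounded degree, the same equivalence holds with no restriction on the area. The ply-number obtained by the algorithm is within a factor $O(\Delta\log^{12}n)$ of $\pn(G)$, and within a factor $O(\log^{13}n)$ of that of any polynomial-area drawing.
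\end{corollary}

\subsection{Minor-Free Graphs}\label{sse:minor}

To bound $\sigma(G)$ we use the flow argument of Biswal, Lee, and Rao~\cite{blr}, which we give in full because we need it for every subset of the vertices. We also use Bourgain's theorem~\cite{bourgain}: every $n$-point pseudometric maps into a Euclidean space so that no distance shrinks and none grows by more than a factor $O(\log n)$.

\begin{theorem}\label{th:minor}
If $G$ has no $K_h$ minor, then it has a drawing with ply-number $O(h^4\Delta\log^{14}n)$ and area $O(n^7)$. Every polynomial-area drawing of $G$ has ply-number $\Omega(\Delta/\log n)$.
\end{theorem}

\begin{proof}
The lower bound follows from Theorem~\ref{th:lower} and $\sigma(G)\ge\Delta/2$. For the upper bound, we fix $S$ and prove $\sigma(S)=O(h^4\Delta\log^2n)$. Note that $h\ge3$.

A \emph{routing} assigns to each $(u,v)\in S\times S$ a probability distribution on the paths from $u$ to $v$. Let $c(w)$ be the probability that the path for a uniformly random pair contains $w$. Choose a routing minimizing $Q=\sum_wc(w)^2$.

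We claim that $Q\ge h^{-4}$. Choose independent uniform vertices $x_i$ and $x_{ij}=x_{ji}$ of $S$, for $1\le i\ne j\le h$, and draw paths $P_{ij}$ from $x_i$ to $x_{ij}$ independently from the routing. If $i\ne k$ and $\{i,j\}\ne\{k,l\}$, then $P_{ij}$ and $P_{kl}$ are independent, so they meet with probability at most $Q$. If $Q<h^{-4}$, then in some outcome all these pairs are disjoint. For $i<j$, cut $P_{ji}$ just before its first vertex on $P_{ij}$. This vertex is not $x_j$, which lies on $P_{jl}$ for a third index $l$. The sets $\bigcup_jP_{ij}$ are now connected, disjoint, and pairwise adjacent, contrary to the assumption on $G$.

By optimality, each path used by the routing has minimum total $c$-weight among the paths with its endpoints. So this minimum weight has average $Q$ over $S\times S$, and average at least $Q$ over the distinct pairs. Give each edge $uv$ the length $(c(u)+c(v))/Q$. The average distance between distinct vertices of $S$ is then at least $1$. Bourgain's theorem gives a map that spreads $S$ and has energy
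$$O(\log^2n)\sum_{uv\in E}\frac{(c(u)+c(v))^2}{Q^2}=O\Big(\frac{\Delta\log^2n}{Q}\Big).$$
The statement follows from Theorem~\ref{th:upper}.
\end{proof}

\section{Log-Ply Drawings of Bounded-Degree Planar Graphs in Polynomial Area}\label{se:planar}

In this section $G$ is planar and $\Delta$ is a constant, and we reduce the bound of Theorem~\ref{th:minor} to $O(\log n)$. We start from a circle packing, whose radii may decrease exponentially along a sequence of nested annuli. We lay out such a sequence along a segment, giving more room to the annuli that contain more vertices, much as a heavy path is drawn in~\cite{trees}. Unlike subtrees, the parts of a planar graph cannot be moved independently. We therefore move them only by folding, which keeps all edges short.

The construction uses a large constant $\beta$ and small constants $\eta$ and $\varepsilon$, fixed in this order. Constants hidden in the asymptotic notation may depend on $\Delta$ and on parameters already fixed, but they do not depend on $\varepsilon$ unless we say so.

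\subsection{Circle Packings and Foldings}

Identify the plane with $\R^2\times\{0\}\subset\R^3$. Let $\HH$ be the open upper half-space, let $\hgt(P)$ be the third coordinate of $P$, and give $\HH$ the hyperbolic metric $|dP|/\hgt(P)$. We write $B(P,t)$ for the closed Euclidean ball in $\R^3$. For $P\in\HH$, let $N_\lambda(P)=B(P,\lambda\,\hgt(P))$. A sphere \emph{encloses} the points of the open ball that it bounds.

We use some standard facts~\cite{beardon}. The inversion in a sphere centered in the plane is an isometry of $\HH$. Let $g$ be a composition of such inversions. Its local scale factor $|g'(P)|$ is either constant or proportional to $|P-P_0|^{-2}$, where $P_0$ is the \emph{pole} of $g$. Moreover $\hgt(g(P))=|g'(P)|\,\hgt(P)$ and $|g(P)-g(Q)|^2=|g'(P)||g'(Q)||P-Q|^2$. Consequently,
\begin{equation}\label{eq:shadow}
N_\lambda(g(P))\subseteq g(N_{2\lambda}(P))\quad\text{if $|g'|$ varies by a factor at most $2$ on }N_{2\lambda}(P).
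\end{equation}

Assume $n\ge3$, and extend $G$ to a triangulation of maximum degree $O(\Delta)$~\cite{kb}. Surround it by a new outer triangle, using six more edges, and take a circle packing of the result~\cite{koebe}. Each $v\in V$ gets an open disk $O_v$ with center $z_v$ and radius $q_v$. These disks are disjoint, and those of adjacent vertices touch. By the Ring Lemma~\cite{rs}, the radii of adjacent vertices of $V$ have bounded ratio. Hence the points $P_v=(z_v,q_v)\in\HH$ of adjacent vertices are within hyperbolic distance $d_0=O(1)$. Let $\Lambda=e^{d_0}+2$.

Consider a family of disjoint spheres centered in the plane, only finitely many of which exceed any given radius. The \emph{folding} along this family maps $P\in\HH$ to $\iota_1\circ\dots\circ\iota_t(P)$, where $\iota_1,\dots,\iota_t$ are the inversions in the spheres enclosing $P$, from the outermost to the innermost. An inversion fixes its sphere pointwise, so a folding is continuous. Being a piecewise isometry, it does not increase hyperbolic distances. Thus every folding $F$ satisfies
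\begin{equation}\label{eq:edges}
|F(P_u)-F(P_v)|\le e^{d_0}\,\hgt(F(P_v))\qquad\text{for all }uv\in E.
\end{equation}
Our goal is a folding for which the heights of the points $F(P_v)$ have polynomial ratio and the balls $N_\Lambda(F(P_v))$ overlap little on the plane. To estimate overlaps we need the following known fact; see~\cite{bojarski}.

\begin{lemma}\label{le:inflate}
Take finitely many disjoint disks of total area $a$, and enlarge each about its center by a constant factor $\lambda\ge1$. For $t>0$, the set of points in at least $t$ enlarged disks has area $O(a\,e^{-\Omega(t)})$, with constants depending only on $\lambda$.
\end{lemma}

\begin{proof}
Let $u(x)$ count the enlarged disks containing $x$, and let $U$ be the union of the original disks. For $q\ge2$ and $1/q+1/q'=1$, the uncentered Hardy--Littlewood maximal operator $\mathcal M$ has norm at most $Cq$ on $L^{q'}$, for an absolute constant $C$~\cite{stein}. For $g\ge0$ we have $\int gu\le\lambda^2\int_U\mathcal Mg\le C\lambda^2q\,a^{1/q}\|g\|_{q'}$. Hence $\|u\|_q\le C\lambda^2q\,a^{1/q}$. With $q=t/(eC\lambda^2)$, Markov's inequality bounds the area by $ae^{-q}$. If this $q$ is less than $2$, use the trivial bound $\lambda^2a$.
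\end{proof}

\subsection{The Decomposition Tree}

A \emph{node} $\mu$ consists of a nonempty set $W$ of points $P_v$, a point $z$ of the plane, and a radius $\rho$. We require that $W$ lie in the \emph{guard} $B(z,20\rho)$ and that more than half of $W$ lie in the \emph{core} $B(z,\rho)$. Let $M=|W|$ and $R=10\rho$. The \emph{focus} $c$ of $\mu$ is the center of a smallest closed ball, centered in the plane, that contains more than half of $W$. This ball meets the core, so $|c-z|\le2\rho$. We add the subscript $\mu$ when needed.

We build a tree $\mathcal T$ of nodes. Its root has all the points $P_v$ in its set and in its core. To define the children of $\mu$, for $P_v\in W$ and $m\in\{1,2,4,\dots\}$ let
$$B_{v,m}=B\big(z_v,\ \varepsilon\,|z_v-c|\,(m/M)^\beta\big).$$
Call $P_v$ \emph{deep} if $P_v\in B_{v,1}$, that is, if $q_v\le\varepsilon|z_v-c|M^{-\beta}$. For each deep point take the largest $m$ such that $B_{v,m}$ contains at least $m$ points of $W$. Scan these balls by decreasing radius, and select each one that is disjoint from those already selected. A selected ball $B_{v,m}$ becomes the core $B(z_\nu,\rho_\nu)$ of a child $\nu$. We set $m_\nu=m$, and let $W_\nu$ be the part of $W$ in the guard of $\nu$.

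By the choice of $m$, the ball $B(z_\nu,2^\beta\rho_\nu)$ contains fewer than $2m_\nu$ points of $W$. We take $2^\beta\ge100$. Then $M_\nu<2m_\nu$, so $\nu$ is indeed a node. Let $\mathcal N(\nu)$ be the set of siblings $\nu'$ of $\nu$ with $m_{\nu'}\le m_\nu$ whose guards meet the guard of $\nu$. For the root this set is empty.

\begin{lemma}\label{le:tree}
For $\varepsilon\le1/60$, the children $\nu$ of a node $\mu$ have the following properties.
\begin{enumerate}[(a)]
\item Each deep point of $W$ lies in some ball $B(z_\nu,3\rho_\nu)$.
\item $\sum_\nu\rho_\nu/|z_\nu-c|\le\varepsilon$.
\item $M_\nu\le M/2$; in particular, $\mathcal T$ has height at most $\log n$.
\item $\sum_{\nu'\in\mathcal N(\nu)}\rho_{\nu'}\le2^{2-\beta}\rho_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each scanned ball meets a selected ball that is at least as large, which gives (a). The cores are disjoint, so $\sum_\nu m_\nu\le M$, which gives (b).

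If $M_\nu>M/2$, then the guard of $\nu$ meets the ball defining $c$ and is at least as large. Then $|z_\nu-c|\le40\rho_\nu\le40\varepsilon|z_\nu-c|$, which is impossible. This proves (c).

For $\nu'\in\mathcal N(\nu)$ we have $|z_\nu-z_{\nu'}|\le20\varepsilon(|z_\nu-c|+|z_{\nu'}-c|)$. Hence $|z_{\nu'}-c|\le2|z_\nu-c|$ and $\rho_{\nu'}\le2\rho_\nu(m_{\nu'}/m_\nu)^\beta$. So the core of $\nu'$ lies in $B(z_\nu,62\rho_\nu)$. This ball has fewer than $2m_\nu$ points of $W$, at least $m_\nu$ of which are in the core of $\nu$. Therefore $\sum_{\nu'}m_{\nu'}<m_\nu$, and each $m_{\nu'}$ is at most $m_\nu/2$. It follows that $\sum_{\nu'}(m_{\nu'}/m_\nu)^\beta\le2^{1-\beta}$, which gives (d).
\end{proof}

\subsection{Folding a Node}

Whenever we consider a single node $\mu$, we use coordinates in which $c=0$ and $R=1$. Then $W\subseteq B(0,2.2)$. For $P\in W$ let $j(P)=\lfloor\log_{16}(1/|P|)\rfloor$. Define the \emph{widths}
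$$w_j=(1-\eta)^j+\frac1M\sum_{P\in W}(1-\eta)^{|j-j(P)|},\qquad j\ge0,$$
where $\eta\le1/100$. Consecutive widths differ by a factor at most $1/(1-\eta)$. Also $w_0,w_1\in[1/2,2]$ and $\sum_jw_j\le3/\eta$.

For each $j\ge0$, the $j$-th \emph{pleat} of $\mu$ consists of two spheres with a common center $a_j$ in the plane: an outer one of radius $R_j$ and an inner one of radius $R_j/k_j$. We set $R_0=1$ and $k_0=2$, and $a_0$ will be a random point with $|a_0|\le1/10$. For $j\ge1$ we set
$$R_j=\tau\,16^{-j},\qquad a_j=(-R_j/10,\,0),\qquad k_j=4\sqrt{w_{j+1}/w_j}\in[3.9,4.1],$$
where $\tau\in[1,2]$. All these spheres are nested and enclose $0$. The outermost one is the \emph{rim} of $\mu$. It lies in the guard of $\mu$ and encloses $B(z,3\rho)$.

We fix $\tau$ so that the pleats with $j\ge1$ avoid the guards of all children of $\mu$. To see that this is possible, note that the guard of $\nu$ can meet only the $O(1)$ spheres with $16^{-j}=\Theta(|z_\nu|)$. As $\tau$ grows, the radius of such a sphere minus the distance from its center to $z_\nu$ grows at rate at least $16^{-j}/10$. So $\nu$ excludes a set of values of $\tau$ of measure $O(\rho_\nu/|z_\nu|)$. By Lemma~\ref{le:tree}(b), the total is $O(\varepsilon)<1$.

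We choose $a_0$ uniformly in the disk $|a_0|\le1/10$, conditioned on the following event: both spheres of pleat $0$ avoid the guards of all children of $\mu$, and the rim avoids the guards of all nodes of $\mathcal N(\mu)$. Without conditioning, a fixed ball of radius $t$ centered in the plane is hit with probability $O(t)$. By Lemma~\ref{le:tree}, the guards in question have total radius $O(\varepsilon+2^{-\beta})$, with absolute constants. So the event has probability at least $1/2$ when $\beta$ is large and $\varepsilon$ is small. The tree $\mathcal T$ is deterministic, and the points $a_0$ of its nodes are chosen independently.

\emph{Layer $j$} is the set of points enclosed by the outer sphere of pleat $j$ but not by that of pleat $j+1$. Its points satisfy $R_j/20\le|P|\le1.1R_j$. The inner sphere of pleat $j$ splits it into an outer and an inner \emph{region}. Let $\Phi_\mu$ be the folding along all the spheres of $\mu$. On a region $\Omega$ it is a fixed composition of inversions, denoted by $\varphi_\Omega$. If $\Omega$ is in layer $j$, let $\Omega^+$ be the set of points within distance $R_j/10$ of $\Omega$.

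\begin{lemma}\label{le:layers}
For small enough $\eta$ there are a constant $K\ge1$ and balls $Q_0,Q_1,\dots$ in $B(0,K)$, depending on $a_0$, such that each point lies in $O(1)$ of these balls and each region $\Omega$ of layer $j$ satisfies the following.
\begin{enumerate}[(a)]
\item $|\varphi_\Omega'|=\Theta(w_j/R_j)$ on $\Omega^+$.
\item $Q_j$ contains $\varphi_\Omega(\Omega^+)$, and it contains $N_{2\Lambda}(\varphi_\Omega(P))$ for all $P\in\Omega\cap\HH$.
\item For each fixed point $y$ and each fixed measurable set $Y$ of the plane,
$$\Pr\big[\varphi_\Omega^{-1}(y)\in Y\cap\Omega^+\big]=O\big(w_j\sqrt{\mathrm{area}(Y)}/R_j\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
The two inversions of pleat $j$ compose to the homothety $h_j(P)=a_j+k_j^2(P-a_j)$. Let $H_j=h_0\circ\dots\circ h_{j-1}$, let $\lambda_j$ be its ratio, and let $y_j=H_j(0)$. By the choice of $k_j$, we have $\lambda_jR_j=4R_1w_j/w_1$ for $j\ge1$. Thus $\lambda_j=\Theta(w_j/R_j)$ for all $j\ge0$.

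On the inner region of layer $j$ we have $\varphi_\Omega=H_j\circ h_j$. On the outer region we have $\varphi_\Omega=H_j\circ\iota$, where $\iota$ is the inversion in the outer sphere; here $\Omega^+$ is at distance at least $R_j/10$ from the pole $a_j$. In both cases the map applied first has scale factor $\Theta(1)$ on $\Omega^+$ and sends $\Omega^+$ into $B(0,O(R_j))$. This proves (a). It also proves (b) for $Q_j=B(y_j,Cw_j)$, where $C$ depends only on $\Lambda$.

For $j\ge1$ we have $y_{j+1}-y_j=\big(\lambda_jR_j(k_j^2-1)/10,\,0\big)$. So the points $y_1,y_2,\dots$ advance along a line, with steps between $w_j/C'$ and $C'w_j$ for an absolute constant $C'$. As $y_0=0$ and $|y_1|\le1$, all the balls $Q_j$ lie in $B(0,K)$ for some $K=O(C+1/\eta)$.

Fix $\eta\le1/(16CC')$. Suppose that $Q_i$ meets $Q_j$, with $1\le i<j$, and let $D=|y_j-y_i|$. Since $|w_{l+1}-w_l|\le2\eta w_l$, we have $|w_l-w_i|\le2\eta C'D$ for $i\le l\le j$. Then $D\le C(w_i+w_j)$ implies $D\le4Cw_i$, and hence $w_l\ge w_i/2$. Thus $D\ge(j-i)w_i/(2C')$ and $j-i\le8CC'$. This bounds the overlap.

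For (c), note that $a_0$ has density $O(1)$. Unless $\Omega$ is the outer region of layer $0$, we have $\varphi_\Omega=h_0\circ\psi$, where $\psi$ does not depend on $a_0$. The point $h_0^{-1}(y)=(y+3a_0)/4$ has density $O(1)$. For $j=0$ the map $\psi$ is the identity. For $j\ge1$ the set $\psi(Y\cap\Omega^+)$ is fixed, and by (a) its area is $O(\mathrm{area}(Y)w_j^2/R_j^2)$. In both cases (c) follows, because a probability is at most its square root.

For the outer region of layer $0$, let $u=y-a_0$ and $y'=\varphi_\Omega^{-1}(y)$. Then $y'-y=(|u|^{-2}-1)u$. The map $u\mapsto y'$ is at most two-to-one off the unit circle, and its Jacobian has absolute value $\big||u|^{-4}-1\big|\ge|y'-y|/|u|$. If $y'\in\Omega^+$, then $|u|=1/|y'-a_0|\le2.5$. So on this event $y'$ has density $O(1/|y'-y|)$, whose integral over $Y$ is $O(\sqrt{\mathrm{area}(Y)})$.
\end{proof}

Define the \emph{reach} of $\mu$ as $A_\mu=B(c_\mu,KR_\mu)$. Call a child $\nu$ of $\mu$ \emph{interior} if its guard is enclosed by the rim of $\mu$. This guard then lies in a single region $\Omega$, say of layer $j$, and we write $\varphi_\nu=\varphi_\Omega$. Since $\rho_\nu\le1.1\,\varepsilon R_j$, for small $\varepsilon$ we have
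\begin{equation}\label{eq:reach}
B(c_\nu,10KR_\nu)\subseteq\Omega^+\qquad\text{and}\qquad\varphi_\nu\big(B(c_\nu,10KR_\nu)\big)\subseteq Q_j\subseteq A_\mu .
\end{equation}

\subsection{Area and Ply-Number}

We now combine the foldings. The root $\mu_0$ of $\mathcal T$ is \emph{active}. An interior child of an active node is active unless its guard is enclosed by the rim of a sibling. The rims of two active siblings bound disjoint balls. Indeed, if their guards meet, then one of them, say $\nu'$, belongs to $\mathcal N(\nu)$ for the other one. The rim of $\nu$ then neither meets nor encloses the guard of $\nu'$. Hence the spheres of all active nodes are pairwise disjoint. Let $F$ be the folding along these spheres.

Let $g_{\mu_0}$ be the identity, and let $g_\nu=g_\mu\circ\varphi_\nu$ for each active child $\nu$ of $\mu$. By~\eqref{eq:reach} and induction, $g_\mu$ maps $A_\mu$ into $A_{\mu_0}$ and has no pole in $B(c_\mu,10KR_\mu)$. So $|g_\mu'|$ varies on $A_\mu$ by a factor at most $(11/9)^2<2$.

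The \emph{owner} of a vertex $v$ is the last active node $\mu$, going down from the root, whose rim encloses $P_v$. Then $P_v\in W_\mu$ and $F(P_v)=g_\mu(\Phi_\mu(P_v))\in A_{\mu_0}$. Moreover, $P_v$ is not deep in $\mu$. Otherwise, by Lemma~\ref{le:tree}(a), the rim of some child encloses $P_v$, and a child with the largest such rim is interior and active.

\begin{lemma}\label{le:heights}
There is a constant $C_0$, depending on $\varepsilon$, such that $\hgt(F(P_v))\ge n^{-C_0}R_{\mu_0}$ for every $v$ and every outcome of the random choices.
\end{lemma}

\begin{proof}
For an active node let $s_\mu=R_\mu|g_\mu'(c_\mu)|$. Let $\nu$ be an active child of $\mu$ in layer $j$. Its core contains $m_\nu>M_\nu/2$ points $P\in W_\mu$, all with $j(P)=j+O(1)$. So $w_j=\Omega(M_\nu/M_\mu)$. In the coordinates of $\mu$ we also have $R_\nu=\Omega(\varepsilon R_j(M_\nu/M_\mu)^\beta)$. Lemma~\ref{le:layers}(a) and~\eqref{eq:reach} give
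$$s_\nu=\Omega\big(\varepsilon\,(M_\nu/M_\mu)^{\beta+1}\,s_\mu\big).$$
Similarly, suppose that $\mu$ owns $v$ and $P_v$ is in layer $j$. Then $w_j=\Omega(1/M_\mu)$, and $q_v=\Omega(\varepsilon R_jM_\mu^{-\beta})$ because $P_v$ is not deep. Hence $\hgt(F(P_v))=\Omega(\varepsilon M_\mu^{-\beta-1}s_\mu)$.

Multiply these bounds along the path from the root to the owner of $v$. The sizes telescope to $n^{-\beta-1}$, and there are at most $1+\log n$ constant factors.
\end{proof}

A point of the plane may have several preimages under each $\Phi_\mu$, so a deterministic bound on the overlap would multiply along $\mathcal T$. The random shifts prevent this: a preimage rarely falls in the reach of a child.

\begin{lemma}\label{le:tail}
For small enough $\varepsilon$, there are constants $b,\theta>0$ such that the following holds. For each point $x$ of the plane and each $t>0$, the probability that $x$ lies in at least $t$ of the balls $N_\Lambda(F(P_v))$ is at most $e^{b-\theta t}$.
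\end{lemma}

\begin{proof}
Let $\mu$ be any node, active or not, and let $y$ be a point of the plane. Let $X_\mu(y)$ be the number of points $P\in W_\mu$ enclosed by the rim of $\mu$ such that $y\in N_{2\Lambda}(\Phi_\mu(P))$. Define recursively
$$Z_\mu(y)=X_\mu(y)+\sum_{\nu\text{ interior child of }\mu}Z_\nu\big(\varphi_\nu^{-1}(y)\big),$$
with $Z_\nu(\infty)=0$. By Lemma~\ref{le:layers}(b), \eqref{eq:reach}, and induction, $Z_\mu$ vanishes outside $A_\mu$.

Suppose that $x\in N_\Lambda(F(P_v))$ and that $\mu$ owns $v$. As $N_{2\Lambda}(\Phi_\mu(P_v))\subseteq A_\mu$, we can apply~\eqref{eq:shadow} to $g_\mu$, and we find that $P_v$ is counted in $X_\mu(g_\mu^{-1}(x))$. So $Z_{\mu_0}(x)$ is an upper bound on the number of balls containing $x$. It suffices to prove
\begin{equation}\label{eq:mgf}
\E\,e^{\theta Z_\mu(y)}\le e^b\qquad\text{for all $\mu$ and $y$}.
\end{equation}
Fix $\mu$ and $y$, and let $X=X_\mu(y)$. Let $Y$ be the number of interior children $\nu$ with $\varphi_\nu^{-1}(y)\in A_\nu$. Both $X$ and $Y$ depend only on the point $a_0$ of $\mu$.

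\begin{claim}
There are constants $C_1,\alpha>0$, independent of $\varepsilon$, such that for all $t\ge1$ we have $\Pr[X\ge t]\le C_1e^{-\alpha t}$ and $\Pr[Y\ge t]\le C_1\varepsilon e^{-\alpha t}$.
\end{claim}

\begin{proof}
A region of layer $j$ contributes to $X$ or $Y$ only if $y\in Q_j$. So in each outcome at most $K_1=O(1)$ regions contribute.

If $Y\ge t$, then some region $\Omega$, say of layer $j$, contributes at least $t/K_1$. By~\eqref{eq:reach}, $\varphi_\Omega^{-1}(y)$ lies in $\Omega^+$ and in the set $Y_j$ of points of the plane covered by at least $t/K_1$ reaches $A_\nu$ with $|z_\nu|\le1.1R_j$. This set is not random. The cores of these children cut the plane in disjoint disks, of total area $O(\varepsilon^2R_j^2)$ by Lemma~\ref{le:tree}(b). Also $A_\nu\subseteq B(z_\nu,(10K+2)\rho_\nu)$. By Lemma~\ref{le:inflate}, $Y_j$ has area $O(\varepsilon^2R_j^2e^{-\Omega(t)})$. Lemma~\ref{le:layers}(c) and a union bound over all regions give
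$$\Pr[Y\ge t]=O\Big(\varepsilon\,e^{-\Omega(t)}\sum_jw_j\Big)=O(\varepsilon\,e^{-\Omega(t)}).$$

We bound $X$ in the same way. The disks $O_v$ with $|P_v|\le1.1R_j$ are disjoint and have total area $O(R_j^2)$. So only $O(1)$ of them have $q_v>R_j/(1000\Lambda)$. Take any other $P_v$ in a region $\Omega$ of layer $j$. Then $N_{4\Lambda}(P_v)\subseteq\Omega^+$, and $|\varphi_\Omega'|$ varies on this ball by a factor at most $2$, since a pole of $\varphi_\Omega$ is at distance at least $R_j/5$ from $\Omega$. If $P_v$ is counted in $X$, then by~\eqref{eq:shadow} the point $\varphi_\Omega^{-1}(y)$ lies in $\Omega^+$ and within distance $4\Lambda q_v$ of $z_v$.

Thus, if $X\ge t$, then for some region the point $\varphi_\Omega^{-1}(y)\in\Omega^+$ lies in at least $t/K_1-O(1)$ of these disks enlarged by the factor $4\Lambda$. For $t$ above a constant, Lemmas~\ref{le:inflate} and~\ref{le:layers}(c) give $\Pr[X\ge t]=O(e^{-\Omega(t)}\sum_jw_j)$. Smaller values of $t$ are covered by increasing $C_1$.
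\end{proof}

Let $b=\alpha/4$. By the claim, $\E\,e^{2bY}\le1+O(\varepsilon)$, and we fix $\varepsilon$ so that this is at most $e^b$. Again by the claim, there is a constant $\theta>0$ with $\E\,e^{2\theta X}\le e^b$.

We prove~\eqref{eq:mgf} by a bottom-up induction on $\mathcal T$. The functions $Z_\nu$ of the children of $\mu$ are independent of each other and of the point $a_0$ of $\mu$. Given $a_0$, only $Y$ of them are evaluated inside their reach. By the inductive hypothesis and the Cauchy--Schwarz inequality,
$$\E\,e^{\theta Z_\mu(y)}\le\E\,e^{\theta X+bY}\le\big(\E\,e^{2\theta X}\cdot\E\,e^{2bY}\big)^{1/2}\le e^b.$$
Markov's inequality completes the proof.
\end{proof}

It remains to read off the drawing. Scale so that $n^{-C_0}R_{\mu_0}=1$. Then all the points $F(P_v)$ have height between $1$ and $n^{O(1)}$, and all the balls $N_\Lambda(F(P_v))$ lie within distance $n^{O(1)}$ of $c_{\mu_0}$; from now on the constants also depend on $\varepsilon$. Apply Lemma~\ref{le:tail} to the $n^{O(1)}$ integer points of the plane in this range. With positive probability, each of them lies in $O(\log n)$ of the balls. Fix such an outcome.

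Let $x_v$ be the projection of $F(P_v)$ to the plane, and let $t_v=e^{d_0}\hgt(F(P_v))$. By~\eqref{eq:edges}, $|x_u-x_v|\le t_v$ for each neighbor $u$ of $v$. If a point is within distance $t_v$ of $x_v$, then its nearest integer point lies in $N_\Lambda(F(P_v))$, by the choice of $\Lambda$. So each point lies in $O(\log n)$ of the disks with center $x_v$ and radius $t_v$. Lemma~\ref{le:round} now yields the main result of this section.

\begin{theorem}\label{th:planar}
For every fixed $\Delta$, each $n$-vertex planar graph of maximum degree $\Delta$ has a straight-line grid drawing with ply-number $O(\log n)$ and area $n^{O(1)}$.
\end{theorem}

The hidden constants depend on $\Delta$. The degree bound cannot be dropped, even if arbitrary area is allowed~\cite{gj}, and the ply-number cannot be bounded by a constant, even for trees~\cite{trees}.

\section{Conclusions and Open Problems}\label{se:conclusions}

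We showed that, up to polylogarithmic factors, the only obstacle to a low ply drawing in polynomial area is a set of vertices that cannot be spread with little energy. This led to an approximation algorithm and to near-optimal drawings of minor-free graphs. For planar graphs of bounded degree we obtained the logarithmic bound that was known for trees. We close with three questions.

First, we made no attempt to optimize the exponents in Theorem~\ref{th:upper}. What is the largest gap between $\sigma(G)$ and $\pn(G)$ for bounded-degree graphs, and how well can the ply-number be approximated?

Second, when neither the degree nor the area is restricted, $\sigma(G)$ no longer determines the ply-number: a star has $\sigma(G)=\Theta(n)$ and ply-number at most $2$. Is there a polylogarithmic approximation algorithm in this setting as well?

Finally, the proof of Theorem~\ref{th:planar} relies on circle packings. Does the logarithmic bound hold for all bounded-degree graphs that exclude a fixed minor?

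\begin{thebibliography}{99}

\bibitem{balanced} Alam, M.J., Eppstein, D., Goodrich, M.T., Kobourov, S.G., Pupyrev, S.: Balanced circle packings for planar graphs. In: Graph Drawing (2014)

\bibitem{trees} Angelini, P., Bekos, M.A., Bruckdorfer, T., Han\v{c}l, J., Kaufmann, M., Kobourov, S., Symvonis, A., Valtr, P.: Low ply drawings of trees. In: Graph Drawing (2016). arXiv:1608.08538

\bibitem{ap} Awerbuch, B., Peleg, D.: Sparse partitions. In: FOCS (1990)

\bibitem{beardon} Beardon, A.F.: The Geometry of Discrete Groups. Springer (1983)

\bibitem{blr} Biswal, P., Lee, J.R., Rao, S.: Eigenvalue bounds, spectral partitioning, and metrical deformations via flows. J. ACM 57(3) (2010)

\bibitem{bht} Bobkov, S., Houdr\'e, C., Tetali, P.: $\lambda_\infty$, vertex isoperimetry and concentration. Combinatorica 20 (2000)

\bibitem{bojarski} Bojarski, B.: Remarks on Sobolev imbedding inequalities. In: Complex Analysis, Joensuu 1987. Lecture Notes in Math. 1351, Springer (1988)

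\bibitem{bourgain} Bourgain, J.: On Lipschitz embedding of finite metric spaces in Hilbert space. Israel J. Math. 52 (1985)

\bibitem{experiments} De Luca, F., Di Giacomo, E., Didimo, W., Kobourov, S., Liotta, G.: An experimental study on the ply number of straight-line drawings. In: WALCOM (2017)

\bibitem{ply-original} Di Giacomo, E., Didimo, W., Hong, S.H., Kaufmann, M., Kobourov, S.G., Liotta, G., Misue, K., Symvonis, A., Yen, H.C.: Low ply graph drawing. In: IISA (2015)

\bibitem{eg} Eppstein, D., Goodrich, M.T.: Studying (non-planar) road networks through an algorithmic lens. In: ACM SIGSPATIAL GIS (2008)

\bibitem{feige} Feige, U.: Approximating the bandwidth via volume respecting embeddings. J. Comput. Syst. Sci. 60 (2000)

\bibitem{gj} Goodrich, M.T., Johnson, T.: Low ply drawings of trees and 2-trees. arXiv:1808.03139 (2018)

\bibitem{tool} Heinsohn, N., Kaufmann, M.: An interactive tool to explore and improve the ply number of drawings. arXiv:1708.09250 (2017)

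\bibitem{kb} Kant, G., Bodlaender, H.L.: Triangulating planar graphs while minimizing the maximum degree. Inf. Comput. 135(1), 1--14 (1997)

\bibitem{klpt} Kelner, J.A., Lee, J.R., Price, G.N., Teng, S.H.: Metric uniformization and spectral bounds for graphs. Geom. Funct. Anal. 21 (2011)

\bibitem{koebe} Koebe, P.: Kontaktprobleme der konformen Abbildung. Ber. S\"achs. Akad. Wiss. Leipzig, Math.-Phys. Kl. 88 (1936)

\bibitem{lee} Lee, J.R.: Conformal growth rates and spectral geometry on distributional limits of graphs. arXiv:1701.01598 (2017)

\bibitem{mttv} Miller, G.L., Teng, S.H., Thurston, W., Vavasis, S.A.: Separators for sphere-packings and nearest neighbor graphs. J. ACM 44(1) (1997)

\bibitem{rao} Rao, S.: Small distortion and volume preserving embeddings for planar and Euclidean metrics. In: SoCG (1999)

\bibitem{rs} Rodin, B., Sullivan, D.: The convergence of circle packings to the Riemann mapping. J. Differential Geom. 26 (1987)

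\bibitem{st} Spielman, D.A., Teng, S.H.: Spectral partitioning works: planar graphs and finite element meshes. Linear Algebra Appl. 421 (2007)

\bibitem{stein} Stein, E.M.: Singular Integrals and Differentiability Properties of Functions. Princeton University Press (1970)

\bibitem{vempala} Vempala, S.: Random projection: a new approach to VLSI layout. In: FOCS (1998)

\end{thebibliography}

\end{document}
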